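\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}

\title[Non-periodic Rosen continued fractions]{Reciprocal geodesics and non-periodic Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Lagrange's theorem holds for the Rosen continued fractions of index $q$ if and only if the Hecke group is arithmetic, that is, for $q=3,4,6$. For every other $q$ we find infinitely many inequivalent quadratic points whose expansions are not eventually periodic. When $q$ is even and greater than $36$, such points exist in the trace field $\Q(2\cos \pi/q)$ itself.
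\end{abstract}

\maketitle

\section{Introduction}

The continued fractions of Rosen \cite{Rosen54} are generated by interval maps $T_q$, one for each Hecke triangle group $G_q$ with $q\ge 3$. Their partial quotients are integer multiples of $\lambda=2\cos(\pi/q)$. Arnoux and Schmidt \cite{AS13} realized each $T_q$ as a factor of a cross section for the geodesic flow of $G_q\backslash\mathbb H$, and this governs the expansions of almost all real numbers. Much less is known about the algebraic numbers of low degree, which for the regular continued fraction correspond to the cusp and to the closed geodesics. Here we decide for which $q$ the theorem of Lagrange holds.

Let $K=\Q(\lambda^2)$ be the invariant trace field of $G_q$. If the expansion of $x$ is eventually periodic, then $x/\lambda$ has degree at most two over $K$. We call a real number $x$ a \emph{quadratic point} if this degree is exactly two, and we call $x$ \emph{aperiodic} if its expansion is infinite and not eventually periodic.

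\begin{Thm}\label{t:main}
Every quadratic point has an eventually periodic Rosen expansion of index $q$ if and only if $q\in\{3,4,6\}$. For each other $q$, there are infinitely many $G_q$-orbits of aperiodic quadratic points.
\end{Thm}

The groups $G_3,G_4,G_6$ are the arithmetic Hecke groups \cite{Takeuchi}, so in this family Lagrange's theorem characterizes arithmeticity. When $q$ is even, the field $\Q(\lambda)$ generated by the entries of $G_q$ is quadratic over $K$. With few possible exceptions, aperiodic points already occur there.

\begin{Thm}\label{t:field}
Let $q$ be even and not one of $4,6,8,10,12,16,18,20,24,36$. Then $\Q(\lambda)$ contains infinitely many $G_q$-orbits of aperiodic points.
\end{Thm}

Examples can be written down. We show that
\begin{equation}\label{e:exOdd}
\frac{\sqrt{1+\lambda^2}-1}{\lambda}
\end{equation}
is aperiodic for every $q$ prime to $6$, and that for $q=14$ so is
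\begin{equation}\label{e:exEven}
\frac{3}{3\cos\frac{\pi}{14}+(4+\sqrt7\,)\sin\frac{\pi}{14}}\;\in\;\Q(\lambda)\,.
\end{equation}

The points that we construct have trivial stabilizer in the reflection group $W$ that contains $G_q$ with index two. An expanding map with branches in $W$ can only be eventually periodic at a point with non-trivial stabilizer, so the choice of algorithm plays no role.

\begin{Cor}\label{c:any}
For $q\notin\{3,4,6\}$, there are quadratic points that are not eventually periodic for any expanding interval map with branches in $W$. In particular, Lagrange's theorem fails for the $\alpha$-Rosen fractions of \cite{DKS} with $1-1/\lambda<\alpha<1/\lambda$.
\end{Cor}

The difficulty in these statements is to exclude a very long period. The quadratic forms met along the expansion of a quadratic point have bounded coefficients, but when $K\neq\Q$ nothing bounds the Galois conjugates of these coefficients. One can watch them grow in examples, and this does not show that they never come back.

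We do not try to follow the orbit. A geodesic of $G_q\backslash\mathbb H$ that runs into a cone point of even order turns back on itself. If it is closed, it must have a second turning point. The candidates for that point are the representations of its discriminant as a norm from a CM field. When the discriminant is a power of a prime, the only candidate at the same cone point is the mirror image of the first. Congruences, mostly modulo four, rule out the mirror image and any other cone point.

This reverses an argument of Legendre \cite{Legendre}, who wrote a prime $p\equiv1\pmod 4$ as a sum of two squares by going to the middle of the period of $\sqrt p$. The geometric language is that of Sarnak's reciprocal geodesics \cite{Sarnak}. Our congruence refines the reduction of $G_q$ modulo two, which has long been used in the study of its cusps; see \cite{BR,Wolfart,AS09}.\\

The arithmetic of Rosen's fractions has been studied since their introduction. The numbers with finite expansion are the real cusps of $G_q$, and they lie in $\lambda K$. Leutbecher \cite{Leutbecher} proved that they fill $\lambda K$ when $K$ is quadratic, that is, for $q=5,8,10,12$. By work of Borho and Rosenberger \cite{BR}, Wolfart \cite{Wolfart} and Seibold \cite{Seibold}, they never do so when $K$ has degree greater than two; see also \cite{AS09}. Thus Euclid's theorem holds exactly for $q\in\{3,4,5,6,8,10,12\}$, and Theorem~\ref{t:main} is the corresponding classification for Lagrange's theorem.

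Periodic points in $\Q(\lambda)$ were found by Rosen and Towse \cite{RT}, by Hanson, Merberg, Towse and Yudovina \cite{HMTY}, by Arnoux and Schmidt \cite{AS09}, and recently by Winsor \cite{Winsor}. McMullen \cite{McMullen} discusses the relation with billiards. We know of no earlier proof that some $x$ with $x/\lambda$ of degree at most two over $K$ is aperiodic.

Our method does not decide whether $\lambda K$ itself contains an aperiodic point. We explain why in Section~\ref{s:remarks}.

\section{Background}

\noindent
{\bf Notation.} We write $\omega=e^{i\pi/q}$ and $\zeta=\omega^2$, so that $\lambda=\omega+\omega^{-1}$. The ring of integers of $F=\Q(\lambda)$ is $\OO=\Z[\lambda]$. If $q$ is odd then $F=K$, and if $q$ is even then $[F:K]=2$.

\subsection{Rosen continued fractions}
The Rosen map on $\mathbb I_q=[-\lambda/2,\lambda/2)$ is given by $T_q(0)=0$ and
\[
T_q(x)=\Big|\frac1x\Big|-\lambda\Big\lfloor\,\Big|\frac1{\lambda x}\Big|+\frac12\Big\rfloor\qquad(x\neq0)\,.
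\]
For real $x$, let $x_0\in\mathbb I_q$ be congruent to $x$ modulo $\lambda\Z$, and let $x_n=T_q^n(x_0)$. The expansion of $x$ is the sequence of pairs $(\varepsilon_n,d_n)$, with $\varepsilon_n$ the sign of $x_{n-1}$, such that $x_n=\varepsilon_n/x_{n-1}-d_n\lambda$. It is finite if some $x_n$ is zero. Each branch of $T_q$ expands distances by at least $4/\lambda^2>1$. Hence an infinite expansion is eventually periodic if and only if the sequence $(x_n)$ is.

\subsection{The Hecke groups}
Let $W\subset \mathrm{PGL}_2(\R)$ be generated by
\[
R_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
R_3=\begin{pmatrix}-1&\lambda\\0&1\end{pmatrix}.
\]
We represent its elements by matrices of determinant $\pm1$. Those of determinant $-1$ act on the upper half-plane $\mathbb H$ after complex conjugation. Then $R_1,R_2,R_3$ are the reflections in the sides of the triangle with vertices $i$, $\rho=e^{i\pi/q}$ and $\infty$. The group $W$ is discrete and has this triangle as a fundamental domain. Its orientation preserving subgroup is $G_q$, and all branches of $T_q$ lie in $W$.

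Each reflection in $W$ is conjugate to some $R_j$. The stabilizers $W_i=\langle R_1,R_2\rangle$ and $W_\rho=\langle R_2,R_3\rangle$ are dihedral, of orders $4$ and $2q$. Call a vertex \emph{even} if its stabilizer contains a half-turn. Thus $i$ is always even, and $\rho$ is even exactly when $q$ is. The center of any half-turn in $W$ lies in the orbit of an even vertex.

In the coordinate $x/\lambda$, the three generators are defined over $K$. Therefore $W$ preserves $\lambda K\cup\{\infty\}$, and it permutes the quadratic points. Each quadratic point $x$ has a \emph{conjugate} $x'$, such that $x'/\lambda$ is the conjugate of $x/\lambda$ over $K$. We have $(gx)'=gx'$ for $g\in W$.

\begin{Lem}\label{l:aperiodic}
Let $x$ be a quadratic point. If only the identity of $W$ fixes both $x$ and $x'$, then $x$ has trivial stabilizer in $W$, and $x$ is aperiodic.
\end{Lem}

\begin{proof}
An element that fixes $x$ also fixes $x'$, which gives the first claim. No $x_n$ is zero, since $x\notin\lambda K$. If $x_{n+p}=x_n$ with $p>0$, then $x_n$ is fixed by an element of $W$ whose derivative there has absolute value greater than one. A conjugate of this element fixes $x$, a contradiction.
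\end{proof}

\subsection{Forms and geodesics}
We write $Q=(a,b,c)$ for the real form $aX^2+2bXY+cY^2$, and $\Delta=b^2-ac$ for its discriminant. The group $W$ acts on forms by $Q\mapsto Q\circ g$, and preserves $\Delta$. The generators send $(a,b,c)$ to
\begin{equation}\label{e:action}
(a,-b,c)\,,\qquad(c,b,a)\,,\qquad(a,\,-b-\lambda a,\;c+2\lambda b+\lambda^2a)\,.
\end{equation}
Thus $Q$ is fixed by $R_1$, $R_2$, $R_3$ if and only if, respectively,
\begin{equation}\label{e:walls}
b=0\,,\qquad a-c=0\,,\qquad 2b+\lambda a=0\,.
\end{equation}

If $\Delta>0$, let $\ell(Q)\subset\mathbb H$ be the geodesic joining the two roots of $Q$. We have $\ell(Q\circ g)=g^{-1}\ell(Q)$. This geodesic passes through $i$ if and only if $a+c=0$, and through $\rho$ if and only if $a+\lambda b+c=0$.

For $e\in\{0,1\}$, say that $Q$ has \emph{type} $e$ if $a,c\in\lambda^eK$ and $b\in\lambda^{e+1}K$. By \eqref{e:action}, the group $W$ preserves each type. Suppose that $Q$ has type $e$, that $\Delta>0$, and that $\lambda^{e+1}\sqrt\Delta\notin K$. Then $a\neq0$, the roots of $Q$ are conjugate quadratic points $x,x'$, and
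\begin{equation}\label{e:field}
K(x/\lambda)=K(\lambda^{e+1}\sqrt\Delta\,)\,.
\end{equation}
The fractional ideal $\mathfrak c(Q)=a\OO+b\OO+c\OO$ is also $W$-invariant. Hence the ideal $\mathfrak d(x)=\Delta\,\mathfrak c(Q)^{-2}$, which does not change when $Q$ is rescaled, depends only on the $W$-orbit of $x$. We use it to tell orbits apart.

The classical half of Theorem~\ref{t:main} comes from the following bound.

\begin{Lem}\label{l:bounded}
Let $Q$ be a form whose roots are conjugate quadratic points $x,x'$. Choose $g_n\in W$ with $x=g_nx_n$. Then the coefficients of the forms $Q\circ g_n=(a_n,b_n,c_n)$ are bounded. If $q\in\{3,4,6\}$, then the expansion of $x$ is eventually periodic.
\end{Lem}

\begin{proof}
Let $r=\lambda/2<1$ and $\delta_n=|x_n-x_n'|=2\sqrt\Delta/|a_n|$. Then
\[
\frac1{\delta_{n+1}}=\frac{|x_nx_n'|}{\delta_n}\le\frac{r(r+\delta_n)}{\delta_n}=\frac{r^2}{\delta_n}+r\,.
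\]
So $a_n$ is bounded, and so are $b_n=-a_nx_n\pm\sqrt\Delta$ and $c_n=-a_nx_n^2-2b_nx_n$.

If $q\in\{3,4,6\}$ then $\lambda^2\in\Z$, and we can scale $Q$ so that $a,c\in\Z$ and $b\in\lambda\Z$. These conditions are preserved by \eqref{e:action}. Thus only finitely many forms occur, and $x_n$ takes finitely many values.
\end{proof}

\subsection{Three facts from number theory}\label{ss:nt}
Let $L$ be a totally complex abelian number field. We use the following; see \cite{Neukirch}, in particular Chapter~VII, \S13 for the first.

\begin{enumerate}
\item[(N1)] Let $m$ be a positive integer and $y_0$ an integer of $L$ prime to $m$. Then infinitely many prime ideals $\PP$ of $L$ lie over totally split rational primes and have a generator $y\equiv y_0\pmod m$. Such primes satisfy $\PP\neq\overline\PP$.
\item[(N2)] If $y,y'\in L^\times$ generate the same ideal and $y\bar y=y'\bar y'$, then $y'/y$ is a root of unity. This is Kronecker's theorem, since all conjugates of the unit $y'/y$ have absolute value one.
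\item[(N3)] Let $\nu$ be a valuation of $L$ with $\nu(2)=1$, and let $\eta\neq1$ be a root of unity in $L$. Then $\nu(1-\eta)=2^{1-s}$ if $\eta$ has order $2^s$, and $\nu(1-\eta)=0$ if its order is not a power of two. In particular, $\nu(1\pm\eta)\le1/2$ unless $\eta=\pm1$.
\end{enumerate}

\section{The second turning point}

The following criterion reduces the question of periodicity to two statements about the orbit $Q\circ W$, neither of which mentions the length of a period.

\begin{Prop}\label{p:parity}
Let $Q$ be a form with $\Delta>0$ whose geodesic passes through an even vertex $p\in\{i,\rho\}$. Assume the following.
\begin{enumerate}
\item[(a)] No form in $Q\circ W$ is fixed by $R_1$, $R_2$ or $R_3$.
\item[(b)] If $Q'\in Q\circ W$ and $\ell(Q')$ passes through an even vertex $p_0\in\{i,\rho\}$, then $p_0=p$ and $Q'\in Q\circ W_p$.
\end{enumerate}
Then only the identity of $W$ fixes both roots of $Q$.
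\end{Prop}

\begin{proof}
Let $\Sigma\subset W$ be the stabilizer of $\ell=\ell(Q)$. Each element of $\Sigma$ multiplies $Q$ by $\pm1$. The half-turn $J$ about $p$ lies in $\Sigma$. It has determinant one and exchanges the roots, so $Q\circ J=-Q$.

We first show that $\Sigma\subset G_q$. Suppose that $h\in\Sigma$ has determinant $-1$. After replacing $h$ by $hJ$ if necessary, we have $Q\circ h=Q$. An orthogonal transformation of determinant $-1$ of a non-degenerate binary form has eigenvalues $1$ and $-1$. Thus $h$ acts on $\mathbb H$ as a reflection, and $h=gR_jg^{-1}$ for some $g\in W$ and some $j$. Then $R_j$ fixes $Q\circ g$, contrary to (a).

So $\Sigma$ consists of translations along $\ell$ and half-turns about points of $\ell$. Suppose that it contains a non-trivial translation. Since $\Sigma$ is discrete, its translations are the powers of a single $\gamma$, and the $\Sigma$-orbit of $p$ is $\{\gamma^np\mid n\in\Z\}$. The element $\gamma J$ is the half-turn about the midpoint $p'$ of the segment from $p$ to $\gamma p$. Note that $p'\notin\Sigma p$.

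Write $p'=gp_0$, with $g\in W$ and $p_0$ an even vertex. Then $\ell(Q\circ g)=g^{-1}\ell$ passes through $p_0$. By (b), we have $p_0=p$ and $Q\circ g=Q\circ h$ for some $h\in W_p$. Hence $gh^{-1}$ lies in $\Sigma$ and sends $p$ to $p'$, a contradiction.
\end{proof}

\section{Orbits modulo four}

To check the hypotheses of Proposition~\ref{p:parity}, we replace the infinite group $W$ by the finite group $W_\rho$. Call two forms with coefficients in $\OO$ \emph{congruent} if
\[
a\equiv a'\pmod4\,,\qquad b\equiv b'\pmod2\,,\qquad c\equiv c'\pmod4\,.
\]
Congruent forms have the same values of $a+c$, $a-c$ and $2b+\lambda a$ modulo $4$.

\begin{Lem}\label{l:four}
If $Q$ has coefficients in $\OO$, then every form in $Q\circ W$ is congruent to a form in $Q\circ W_\rho$.
\end{Lem}

\begin{proof}
By \eqref{e:action}, each generator sends congruent forms to congruent forms, and $R_1$ sends each form to a form congruent to it. We may therefore delete $R_1$ from any word in the generators.
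\end{proof}

The group $W_\rho$ is best seen in the complex coordinate $\xi=X\omega-Y$ on $\R^2$. There $R_2$ acts by $\xi\mapsto-\omega\bar\xi$, and $R_3$ by $\xi\mapsto-\omega^2\bar\xi$. So, up to sign, $W_\rho$ consists of the maps
\begin{equation}\label{e:dihedral}
\xi\mapsto\omega^j\xi\qquad\text{and}\qquad\xi\mapsto\omega^j\bar\xi\qquad(0\le j<q)\,.
\end{equation}

\section{Odd index}

\noindent
{\bf Notation.} In this section $q\ge5$ is odd, and $[k]=\sin(k\pi/q)/\sin(\pi/q)\in\OO$. The prime $2$ is unramified in $F=K$. By (N3), the element $[k]$ is invertible modulo $2$ unless $q$ divides $k$. In particular, $\lambda=[2]$ is invertible modulo $2$.

\subsection{Geodesics through $i$}

\begin{Lem}\label{l:odd}
Let $Q=(a,b,-a)$, where $a,b\in\OO$, the element $a$ is invertible modulo $2$, and
\begin{equation}\label{e:oddCond}
b\not\equiv a[k]\pmod 2\qquad\text{for all }k\in\Z\,.
\end{equation}
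Then the roots of $Q$ are conjugate quadratic points, and $Q$ satisfies (a) of Proposition~\ref{p:parity}. Every form $(a',b',-a')$ in $Q\circ W$ has $a'\equiv a$ and $b'\equiv b\pmod2$.
\end{Lem}

\begin{proof}
Suppose that $\Delta=a^2+b^2$ is the square of some $r\in\OO$. As $2$ is unramified, we get $r\equiv a+b\pmod2$, and so $r^2\equiv\Delta+2ab\pmod 4$. Then $b\equiv0\pmod 2$, contrary to \eqref{e:oddCond} with $k=0$. Thus the roots are quadratic points.

The vector with complex coordinate $\omega^j$ is $v_j=([j],[j-1])$. Let $A_j=Q(v_j)$, and let $B_j$ be the value on $(v_j,v_{j+1})$ of the symmetric bilinear form of $Q$. The standard basis is $(v_1,-v_0)$. So by \eqref{e:dihedral}, the orbit $Q\circ W_\rho$ consists of the forms
\[
(A_{j+1},-B_j,A_j)\qquad\text{and}\qquad(A_j,-B_j,A_{j+1})\qquad(0\le j<q)\,.
\]
Using $[j]^2-[j-1]^2=[2j-1]$, $[j]([j+1]-[j-1])=[2j]$ and $[j-1][j+1]=[j]^2-1$, we find
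\[
A_j=a[2j-1]+2b[j][j-1]\,,\qquad B_j=a[2j]+b\,(2[j]^2-1)\,.
\]
By \eqref{e:oddCond}, no $B_j$ is divisible by $2$. Lemma~\ref{l:four} now shows that $R_1$ fixes no form in $Q\circ W$.

For $0<j<q$, the element
\begin{equation}\label{e:oddSum}
A_{j+1}\pm A_j\equiv a\lambda[2j]\pmod2
\end{equation}
is invertible modulo $2$. For $j=0$ we have $A_1-A_0=2a\not\equiv0\pmod4$. So $R_2$ fixes no form in $Q\circ W$. Neither does $R_3$, which is conjugate to $R_2$ because $q$ is odd.

Finally, a form $(a',b',-a')$ in $Q\circ W$ is congruent to one of the forms listed above. By \eqref{e:oddSum}, that form has $j=0$, so it is $(a,b,-a)$ or $(-a,b,a)$.
\end{proof}

When $q$ is odd, the only even vertex is $i$, and $Q\circ W_i$ consists of the forms $(a',b',-a')$ with $a'=\pm a$ and $b'=\pm b$. Therefore (b) of Proposition~\ref{p:parity} holds provided that
\begin{equation}\label{e:unique}
\begin{gathered}
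a'^2+b'^2=a^2+b^2\,,\quad a'\equiv a\,,\quad b'\equiv b\pmod 2\\
\text{imply}\quad a'=\pm a\,,\quad b'=\pm b\qquad(a',b'\in\OO)\,.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{t:main} for odd $q\ge5$}
We first choose $\beta\in\OO$ such that $1+\beta$ is invertible modulo $2$, and $\beta\not\equiv[k]\pmod 2$ for all $k$. Let $f$ be the residue degree of $2$ in $K$. Then $2^f\equiv\pm1\pmod q$, so at least $2^f-1\ge q-2$ classes modulo $2$ satisfy the first condition. The $[k]$ lie in at most $(q+1)/2$ classes, and the class of $[1]=1$ fails the first condition. Since $q-2>(q-1)/2$, such a $\beta$ exists.

Let $L=K(i)$. Its ring of integers is $\OO[i]$, because $K$ has odd discriminant. Its only roots of unity are the powers of $i$. Indeed, $L$ lies in $\Q(i,\zeta)$ and is fixed by the automorphism that fixes $i$ and inverts $\zeta$.

The element $1+\beta i$ has norm $1+\beta^2\equiv(1+\beta)^2\pmod 2$, so it is prime to $2$. By (N1), infinitely many primes $\PP\neq\overline\PP$ of $L$ have a generator $y=a+bi$ with $a\equiv1$ and $b\equiv\beta\pmod2$. Lemma~\ref{l:odd} applies to $Q=(a,b,-a)$.

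To check \eqref{e:unique}, let $y'=a'+b'i$. From $y'\bar y'=y\bar y$ we see that $y'$ generates $\PP$ or $\overline\PP$. By (N2), it is a power of $i$ times $y$ or $\bar y$. Thus $(a',b')$ is $(\pm a,\pm b)$ or $(\pm b,\pm a)$. The second possibility is excluded, since $a'\equiv a\not\equiv b\pmod2$.

By Proposition~\ref{p:parity} and Lemma~\ref{l:aperiodic}, each root $x$ of $Q$ is aperiodic, with trivial stabilizer. The ideal $\mathfrak d(x)$ is the prime of $K$ below $\PP$. We thus obtain infinitely many orbits.\qed

\subsection{The example \eqref{e:exOdd}}
Let $q$ be prime to $6$, and take $a=\lambda$ and $b=1$. The number \eqref{e:exOdd} is a root of $Q=(\lambda,1,-\lambda)$.

We have $\lambda[k]=[k+1]+[k-1]\equiv[k+1]-[k-1]=\omega^k+\omega^{-k}\pmod2$. Suppose that this is congruent to $1$. Then $\omega^{3k}\equiv1\pmod 2$, so $\omega^{3k}=\pm1$ by (N3). Hence $q$ divides $k$ and $[k]=0$, a contradiction. So \eqref{e:oddCond} holds.

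Now let $a',b'$ be as in \eqref{e:unique}. Then $1-b'^2$ is divisible by $4$. In each real embedding we have $0\le b'^2\le1+\lambda^2<5$, so all conjugates of $1-b'^2$ have absolute value less than $4$. It follows that $b'=\pm1$, and then that $a'=\pm\lambda$. Therefore \eqref{e:exOdd} is aperiodic.

\section{Even index}

\noindent
{\bf Notation.} In this section $q\ge8$ is even, and $E=\Q(\zeta)$. The real subfield of $E$ is $K$, the roots of unity in $E$ are the powers of $\zeta$, and $\omega/\lambda=\zeta/(1+\zeta)\in E$. The letter $\nu$ denotes a valuation of $\Q(\omega)$ with $\nu(2)=1$. By (N3),
\begin{equation}\label{e:quarter}
\nu(\omega\pm\omega^{-1})=\nu(1\pm\zeta)\le1/4\,.
\end{equation}

\subsection{Geodesics through $\rho$}
For a non-zero complex number $z$, let
\[
Q_z=z\xi^2+\bar z\bar\xi^{\,2}\qquad\text{and}\qquad r_k^\pm=z\omega^k\pm\bar z\omega^{-k}\qquad(k\in\Z)\,.
\]
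The coefficients of $Q_z$ are $(a,b,c)=(r_2^+,-r_1^+,r_0^+)$. A direct calculation gives
\begin{equation}\label{e:coeffs}
\begin{gathered}
a+c=\lambda r_1^+\,,\qquad a-c=(\omega-\omega^{-1})\,r_1^-\,,\qquad 2b+\lambda a=(\omega-\omega^{-1})\,r_2^-\,,\\
\Delta=(4-\lambda^2)\,z\bar z\,,
\end{gathered}
\end{equation}
and also
\begin{equation}\label{e:recover}
(\omega-\omega^{-1})\,z=-b-\omega^{-1}c\,,\qquad(\zeta-\zeta^{-1})\,z=a-\zeta^{-1}c\,.
\end{equation}
The $Q_z$ are exactly the forms whose geodesics pass through $\rho$. By \eqref{e:dihedral}, the orbit $Q_z\circ W_\rho$ consists of the forms $Q_{\zeta^jz}$ and $Q_{\zeta^j\bar z}$. Passing to one of these replaces $r_k^\pm$, up to sign, by some $r_{k'}^\pm$ with $k'\equiv k\pmod2$.

We call $z$ \emph{admissible} if $z=\omega^ey$, where $e\in\{0,1\}$ and $y\in\Z[\zeta]$ generates a power $\PP^n$, $n\ge1$, of a prime $\PP\neq\overline\PP$ of $E$. Then $Q_z$ has type $e$, and its coefficients lie in $\OO$.

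\begin{Lem}\label{l:uniqueEven}
Let $z$ be admissible. Every form in $Q_z\circ W$ whose geodesic passes through $\rho$ lies in $Q_z\circ W_\rho$.
\end{Lem}

\begin{proof}
Write this form as $Q_{z'}$. It has type $e$, so the second formula of \eqref{e:recover} shows that $z'=\omega^ey'$ with $y'\in E$. Comparing discriminants gives $y'\bar y'=y\bar y$.

Let $\mu$ be the valuation of $\Q(\omega)$ at any finite prime. Suppose first that $\mu(1-\zeta)=0$. By the first formula of \eqref{e:recover} and its complex conjugate,
\begin{equation}\label{e:content}
\mu(\mathfrak c(Q_z))=\min\{\mu(y),\mu(\bar y)\}\,,
\end{equation}
and likewise for $z'$. Since $\mathfrak c$ is invariant, the pairs $\{\mu(y),\mu(\bar y)\}$ and $\{\mu(y'),\mu(\bar y')\}$ have the same minimum. They also have the same sum, so they coincide.

Suppose next that $\mu(1-\zeta)>0$. Then $q$ is a power of two, and $\mu$ lies over the unique prime of $E$ above $2$. This prime is its own conjugate, so $\mu(y')=\mu(\bar y')$ and $\mu(y)=\mu(\bar y)=0$. Hence $\mu(y')=0$.

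Thus $y'$ generates $\PP^n$ or $\overline\PP^{\,n}$. By (N2), it equals $\zeta^jy$ or $\zeta^j\bar y$ for some $j$. So $z'$ equals $\zeta^jz$ or $\zeta^{j+e}\bar z$.
\end{proof}

\begin{Prop}\label{p:even}
Let $z$ be admissible, and assume the following.
\begin{enumerate}
\item[(A)] For every $k$ and each sign, there is a $\nu$ with $\nu(r_k^\pm)\le3/2$.
\item[(B)] No form in $Q_z\circ W$ has middle coefficient zero.
\end{enumerate}
Then only the identity of $W$ fixes both roots of $Q_z$.

Condition (B) holds if $r_k^+\not\equiv0\pmod2$ for all odd $k$. Both conditions hold if $r_k^+\not\equiv0\pmod2$ for all $k$.
\end{Prop}

\begin{proof}
By (A), \eqref{e:quarter} and \eqref{e:coeffs}, none of $a+c$, $a-c$, $2b+\lambda a$ is divisible by $4$ for any form in $Q_z\circ W_\rho$. By Lemma~\ref{l:four}, none of them vanishes for any form in $Q_z\circ W$. Together with (B) and \eqref{e:walls}, this gives (a) of Proposition~\ref{p:parity}. It also shows that no form in the orbit has its geodesic through $i$. Lemma~\ref{l:uniqueEven} then gives (b).

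The last two assertions follow from Lemma~\ref{l:four}, from $b=-r_1^+$, and from $r_k^-\equiv r_k^+\pmod2$.
\end{proof}

Suppose that the roots of $Q_z$ are quadratic points. By \eqref{e:coeffs} and \eqref{e:content}, their ideal $\mathfrak d$ agrees with $(\PP\overline\PP)^n$ away from $1-\zeta$. So an infinite set of pairs $(\PP,n)$ yields infinitely many orbits.

\subsection{Proof of Theorem~\ref{t:field}}
We use admissible numbers $z=\omega^ew^2$, with $w\in\Z[\zeta]$ and with $e$ chosen so that $e+q/2$ is odd. Here $\sqrt\Delta=2\sin(\pi/q)\,w\bar w$, and
\[
2\sin(\pi/q)=\omega^{q/2-1}+\omega^{1-q/2}\in\lambda^{q/2-1}K\,.
\]
Thus $\lambda^{e+1}\sqrt\Delta$ is a non-zero element of $\lambda K$. By \eqref{e:field}, the roots of $Q_z$ are quadratic points lying in $F$. In view of Proposition~\ref{p:even} and Lemma~\ref{l:aperiodic}, it suffices to find $w$, for infinitely many pairs $(\PP,n)$, such that no $r_k^+$ is divisible by $2$.

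\medskip
\noindent
{\bf case 1.}\quad Some prime $\PP$ of $E$ above $2$ differs from its conjugate.

Let $w$ generate any principal positive power of $\PP$. If $\nu$ lies over $\PP$, then $\nu(z)>0=\nu(\bar z)$. Hence $\nu(r_k^+)=0$ for all $k$, as required.

For $q=14$ we may take $w=(1+\sqrt{-7})/2$ and $e=0$. One root of $Q_z$ is then the $x$ for which $w(x\omega-1)$ has equal real and imaginary parts. This is the number \eqref{e:exEven}.

\medskip
In the remaining cases, every prime of $E$ above $2$ is its own conjugate. We shall find $w_0$ prime to $2$ such that $u=w_0/\bar w_0$ satisfies
\begin{equation}\label{e:goal}
u^2\not\equiv\zeta^j\pmod2\qquad\text{for all }j\,.
\end{equation}
This suffices. Indeed, (N1) gives infinitely many prime elements $w\equiv w_0\pmod2$, and for these $r_k^+\equiv\bar z\omega^{-k}(u^2\zeta^{k+e}+1)\not\equiv0\pmod 2$. Write $q=2^sm$ with $m$ odd.

\medskip
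\noindent
{\bf case 2.}\quad $m\notin\{1,3,5,9\}$.

Let $\kappa$ be the number of primes of $E$ above $2$. In each residue field the image of $\zeta$ has order $m$, and complex conjugation inverts it. So conjugation acts as the involution of this field, which has $2^{2f}$ elements, where $2f\kappa=\varphi(m)$. The quotients $w_0/\bar w_0$ fill its subgroup of norm one. This group has odd order $2^f+1$, a multiple of $m$.

Modulo the product of these primes, $u^2$ therefore takes $(2^f+1)^\kappa$ values as $w_0$ varies, while $\zeta^j$ takes $m$ values. So \eqref{e:goal} can be achieved unless $\kappa=1$ and $m=2^f+1$. In that event $2$ generates $(\Z/m)^\times$, so $m$ is a prime power and $2f=\varphi(m)\ge2m/3$. This gives $3f\ge2^f+1$, so $f\le3$ and $m\in\{3,5,9\}$, which we have excluded.

\medskip
\noindent
{\bf case 3.}\quad $m\in\{1,3,5,9\}$.

The hypothesis on $q$ says that $s\ge5$ if $m=1$, that $s\ge4$ if $m=3$, and that $s\ge3$ if $m=5$ or $9$. Put $t=1-\zeta^m$. Then
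\[
\Z[\zeta]/2=\mathbb F[t]/(t^{2^{s-1}})\,,
\]
where $\mathbb F$ is the field with $2^{\varphi(m)}$ elements. Conjugation sends $t$ to $t/(1+t)$. It preserves $\mathbb F$, and is non-trivial on $\mathbb F$ if $m>1$.

A power of $\zeta$ that is congruent to $1$ modulo $t$ is a power of $1+t$ in this ring. So it is either $1$, or of the form $1+t^{2^l}+\cdots$, where the dots stand for terms of higher order. We choose $w_0$ as follows, with $\theta\in\mathbb F$.
\begin{itemize}
\item If $m=5$ or $9$, take $w_0=1+\theta t$ with $\theta+\bar\theta\notin\mathbb F_2$. Then $u^2=1+(\theta+\bar\theta)^2t^2+\cdots$.
\item If $m=3$, take $w_0=1+\theta t^3$ with $\theta+\bar\theta=1$. Then $u^2=1+t^6+\cdots$.
\item If $m=1$, take $w_0=1+t^5$. Then $\bar w_0=1+t^5+t^6+\cdots$, and $u^2=1+t^{12}+\cdots$.
\end{itemize}
The choices of $\theta$ are possible because $\theta\mapsto\theta+\bar\theta$ maps $\mathbb F$ onto its subfield of index two. In each instance the displayed exponent is less than $2^{s-1}$, and \eqref{e:goal} holds.\qed

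\subsection{Proof of Theorem~\ref{t:main} for even $q\ge8$}
By the proof of Theorem~\ref{t:field}, it remains to treat multiples of $4$, together with $q=10$ and $q=18$. Take $e=0$ if $4$ divides $q$, and $e=1$ otherwise.

By (N1), infinitely many primes $\PP\neq\overline\PP$ of $E$, not dividing $q$, have a generator $y\equiv1+2\zeta\pmod4$. Let $z=\omega^ey$. The element $\lambda^{2e+2}\Delta=\lambda^{2e+2}(4-\lambda^2)y\bar y$ has valuation one at the prime of $K$ below $\PP$. So it is not a square, and the roots of $Q_z$ are quadratic points. It remains to check (A) and (B).

Fix any $\nu$, and put $u=y/\bar y$. Then
\[
\nu(r_k^\pm)=\nu(u\zeta^{k+e}\pm1)\,,\qquad u\equiv1+2(\zeta-\zeta^{-1})\pmod4\,.
\]
If $\zeta^{k+e}\neq\pm1$, then $\nu(r_k^\pm)\le1/2$ by (N3). If $\zeta^{k+e}=\pm1$, then $\nu(r_k^\pm)$ is the valuation of one of
\[
u-1\equiv2\zeta^{-1}(1-\zeta^2)\,,\qquad u+1\equiv2\zeta^{-1}(1+\zeta+\zeta^2)\pmod4\,.
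\]
Since $q\ge8$, neither $\zeta^2$ nor $\zeta^3$ equals $\pm1$. Also, $1+\zeta+\zeta^2$ divides $1-\zeta^3$. By (N3), both valuations are at most $3/2$. This proves (A).

If $4$ divides $q$, then $\zeta^k\neq\pm1$ for odd $k$. So $\nu(r_k^+)\le1/2$ for these $k$, and (B) holds.

If $q=10$ or $18$, then $1+\zeta$ generates a totally ramified prime of $E$, lying over $5$ or $3$ respectively. Modulo this prime we have $\zeta\equiv-1$ and $\bar y\equiv y\not\equiv0$. Hence $b=-(\zeta y+\zeta^{-1}\bar y)\equiv2y\not\equiv0$. As $\lambda=\omega^{-1}(1+\zeta)$, this says that $\lambda$ does not divide $b$. By \eqref{e:action}, each generator of $W$ changes $b$ at most by a sign modulo $\lambda$. So (B) holds here too.

Proposition~\ref{p:even} and Lemma~\ref{l:aperiodic} now give infinitely many orbits of aperiodic quadratic points, all with trivial stabilizer. With Lemma~\ref{l:bounded} and the previous section, this completes the proof of Theorem~\ref{t:main}, and with it that of Corollary~\ref{c:any}.\qed

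\section{Additional remarks}\label{s:remarks}

\subsection{Where arithmeticity intervenes}
The constructions fail for the arithmetic groups, as they must. For $q=3$, both classes modulo $2$ contain some $[k]$, so \eqref{e:oddCond} cannot hold. For $q=4$ we have $\zeta^2=-1$, and for $q=6$ we have $\zeta^3=-1$, so the proof of (A) breaks down.

\subsection{Escape of the conjugates}
Let $x$ be one of our aperiodic points. The forms of Lemma~\ref{l:bounded} have bounded coefficients in $\OO$, and each form occurs at most twice. Only finitely many elements of $\OO$ have all their conjugates below a given bound. So the largest absolute value of a conjugate of $a_n$, $b_n$ or $c_n$ tends to infinity with $n$. Our argument gives no useful rate.

\subsection{Regular polygons}
Veech \cite{Veech} showed that the translation surface made from the regular $q$-gon, using two copies when $q$ is odd, has Veech group conjugate to a subgroup of index at most two in $G_q$. Our points therefore give, for each $q\neq3,4,6$, algebraic directions on this surface that are neither completely periodic nor invariant under an affine pseudo-Anosov map. In the normalization where the Veech group lies in $G_q$, these directions are quadratic points.

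\subsection{Points of degree one}
Proposition~\ref{p:parity} shows that a certain geodesic is not closed. To pass from this to a statement about one endpoint $x$, we used that any element fixing $x$ must also fix $x'$. A point of $\lambda K$ has no conjugate, and a hyperbolic element fixing it may have its second fixed point anywhere in $\lambda K$. For this reason we obtain nothing about aperiodic points in $\lambda K$, the case studied in \cite{HMTY,McMullen,Winsor}.

We also leave open whether Theorem~\ref{t:field} holds for the eight non-arithmetic indices that it omits. Finally, it would be good to know whether every non-arithmetic Fuchsian lattice has a quadratic point with trivial stabilizer. For a lattice that is not commensurable with any group containing a half-turn, a different idea seems to be needed.

\end{document}
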